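\documentclass[11pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\title{The range of the Simpson correspondence in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\section*{Introduction}

The theory of Ogus and Vologodsky \cite{OV}, and its extension to higher level by Gros, Le Stum and Quir\'os \cite{GLQ}, compare connections and Higgs fields in characteristic $p$ under a nilpotence hypothesis.
No such hypothesis appears in Simpson's correspondence over $\mathbf C$ (\cite{Si92}), nor in the $p$-adic one of Faltings and Heuer (\cite{Fa}, \cite{He}).
In characteristic $p$, it has been removed for curves by Groechenig and by Chen and Zhu (\cite{Gr}, \cite{CZ}), and for abelian varieties by Hao (\cite{Hao}): in these cases, the moduli of connections and of Higgs bundles are locally isomorphic over the Hitchin base.
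One may therefore hope for the same theorem on any projective variety that lifts to characteristic zero, at least when the rank and the dimension are smaller than $p$.
We show here that this is false.

We exhibit a smooth projective surface over a number field whose reduction modulo half of the primes $p$ behaves as follows; any given odd prime can be made one of them.
In rank $r < \frac{p+1}2$, the correspondence holds for all objects.
In the range
$$
\frac{p+1}2 \leq r < \frac{p^2-1}2,
$$
the moduli space of semistable connections with vanishing Chern classes is \emph{projective}, whereas that of Higgs bundles is \emph{not}.
The first one has finite image in the Hitchin base, and the image of the second one contains a line.
The upper bound is exactly the rank at which the characteristic polynomial of the $p$-curvature begins to move.
In the other direction, we prove that it is enough to lift the Higgs bundle along with the variety: its characteristic polynomial is then that of a $p$-curvature, for any prime, rank and dimension.

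Several earlier works are close to ours.
Answering a question of Petrov (\cite{Pe}, Question 7.3), Zhang shows in \cite{Zh} that the Azumaya algebra of differential operators fails to split on the graph of some one-form as soon as the variety has a non closed global one-form; as he points out, such a variety does not lift modulo $p^2$.
Our Proposition \ref{criterion} is a multivalued and iterated form of his obstruction, with a different proof.
The counterexample in section 4.5 of \cite{OV} concerns the formal neighborhood of the zero section, that is, nilpotent fields of large order.
The idea that a limit of connections has Lagrangian support goes back to Gabber's involutivity theorem (see \cite{Bi} for $p$-supports).
Hilbert modular surfaces at inert primes are a known source of unexpected positivity in the cotangent bundle (\cite{SB}, \cite{La15}), and the divisibility by partial Hasse invariants that we use is of the kind studied by Diamond and Kassaei in \cite{DK}.

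Sections \ref{multi} and \ref{pcurv} recall how the eigenvalues of a Higgs field or of a $p$-curvature are described by multivalued forms and the Cartier operator.
The positive result is proved in section \ref{lift}.
In section \ref{large}, we let the $p$-curvature go to infinity and find a closed form in the limit.
Next, in section \ref{shim}, we compute the least degree of a multivalued form, and of a closed one, on a quaternionic Shimura surface.
The two numbers are different, and Theorem \ref{main} follows in section \ref{higgs}.
Section \ref{comp} contains some complements, among which the case of higher level, and says what remains open.

\section*{Conventions}

We fix an algebraically closed field $k$ of characteristic $p > 0$, and $\mathbb K$ always denotes an algebraically closed extension of $k$.
A variety is smooth, connected and projective.

We write $F_X : X \to X'$ for the relative Frobenius of a variety $X$ and $F$ for the absolute one.
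The projection $X' \to X$ is an isomorphism of schemes, and we use it without mention to carry forms, bundles and statements about them from $X$ to $X'$.

A \emph{connection} (resp.\ a \emph{Higgs sheaf}) is a torsion free coherent module with an integrable connection (resp.\ an integrable Higgs field).

\section{Multiforms}\label{multi}

Let $X$ be a variety of dimension $d$ over $k$, with function field $K$.

\begin{dfn}
A \emph{multiform of degree $n$} on $X$ is an extension $M/K$ of degree $n$ together with a global section $\theta$ of $\pi^*\Omega^1_X$, where $\pi : Z \to X$ is the normalization of $X$ in $M$.
The image of $\theta$ in $\Omega^1_M$ is denoted by $\theta^\flat$.
\end{dfn}

In other words, $\theta$ is an element of $M \otimes_K \Omega^1_K$ such that $\theta(\partial)$ is integral over $\mathcal O(U)$ for every vector field $\partial$ on an affine open subset $U$.
We ask neither that $M/K$ be separable nor that $M$ be generated by the coordinates of $\theta$.

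The \emph{characteristic polynomial} of $\theta$ is the norm
$$
\chi_\theta := N_{M/K}(T - \theta) = T^n + a_1T^{n-1} + \cdots + a_n .
$$
It is the product of the $T - \sigma(\theta)$, where $\sigma$ runs through the embeddings of $M$ into an algebraic closure of $K$, each counted with the inseparable degree.
Since $X$ is normal, $\chi_\theta$ is a point of the \emph{Hitchin base}
$$
\mathbf A_n(X) := \bigoplus_{i=1}^n H^0(X, S^i\Omega^1_X).
$$

If $(\mathcal E, \vartheta)$ is a Higgs sheaf of rank $r$, the generic fiber of $\mathcal E$ is a module of finite length over $S^\bullet \mathcal T_K$.
Each point of its support has a residue field $M$ and a tautological element $\theta \in M \otimes_K \Omega^1_K$, which is a multiform because $\mathcal E$ is coherent.
These are the \emph{eigenforms} of $\vartheta$.
The polynomial $\chi(\vartheta) := \det(T - \vartheta) \in \mathbf A_r(X)$ is the product of their characteristic polynomials, each raised to the corresponding length.
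In particular, they have degree at most $r$, and they all vanish if and only if $\vartheta$ is nilpotent.

Now let $M$ be any function field over $k$, with $p$-basis $x_1, \ldots, x_d$ and dual derivations $\partial_i$.
The Cartier operator is the $p^{-1}$-linear map given on closed forms by
\begin{equation}\label{cartier}
C\Big(\sum g_i \,\mathrm dx_i\Big) = \sum \big(-\partial_i^{p-1} g_i\big)^{1/p} \,\mathrm dx_i .
\end{equation}
It commutes with separable extensions, and it preserves regularity on a smooth model.

\begin{dfn}
A form $\xi \in \Omega^1_M$ is \emph{indefinitely closed} if $\xi, C\xi, C^2\xi, \ldots$ are all closed.
It is \emph{split} if $\xi = \eta - C\eta$ for some closed form $\eta \in \Omega^1_M$.
A multiform $\theta$ is closed, indefinitely closed or split if $\theta^\flat$ is.
\end{dfn}

\begin{prop}\label{indef}
If $\theta$ is an indefinitely closed multiform on $X$, then the multiform $c\theta$ on $X_{\mathbb K}$ is split for every $c \in \mathbb K$.
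\end{prop}

\textbf{Proof :}
The smooth locus $Z^\circ$ of the normal projective scheme $Z$ has a complement of codimension at least two, so that $H^0(Z^\circ, \Omega^1)$ has finite dimension.
Its indefinitely closed elements form a subspace $U$ which is stable under $C$ and contains $\theta^\flat$.
The space $\mathbb K \otimes_k U$ is the direct sum of a part on which $C$ is nilpotent and a part which has a basis fixed by $C$.
The map $1 - C$ is bijective on the first part.
It is surjective on the second one, because $b \mapsto b - b^{1/p}$ is surjective on $\mathbb K$.
$\Box$

\section{Eigenvalues of the $p$-curvature}\label{pcurv}

Let $\mathcal D_X$ be the ring of differential operators of level zero and $K'$ the function field of $X'$.
The $p$-curvature makes $F_{X*}\mathcal D_X$ an Azumaya algebra of rank $p^{2d}$ over $S^\bullet \mathcal T_{X'}$ (\cite{BMR}).
A multiform $\theta$ on $X'$ with field $M$ defines a homomorphism $S^\bullet \mathcal T_{X'} \to M$, and scalar extension gives a central simple $M$-algebra $D_\theta$ of degree $p^d$.
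The following known result explains our terminology.

\begin{thm}\label{brauer}
The algebra $D_\theta$ is a matrix algebra if and only if $\theta$ is split.
\end{thm}

\textbf{Proof :}
For $Y$ smooth, the exact sequence of \'etale sheaves
$$
0 \to \mathcal O_{Y'}^\times \to F_{Y*}\mathcal O_Y^\times \xrightarrow{\mathrm{dlog}} F_{Y*}\Omega^1_{Y,\mathrm{closed}} \xrightarrow{1 - C} \Omega^1_{Y'} \to 0
$$
gives a functorial homomorphism $H^0(Y', \Omega^1) \to H^2(Y', \mathbf G_m)$.
The class of $F_{X*}\mathcal D_X$ is the image of the Liouville form of the cotangent bundle of $X'$ (\cite{OV}, section 4.2, and \cite{BB}, section 3).
The class of $D_\theta$ is therefore the image of $\theta^\flat$.
Over a field, the kernel of this homomorphism is the image of $1 - C$ by Hilbert's theorem 90.
$\Box$

If $(\mathcal E, \nabla)$ is a connection with $p$-curvature $\psi$, we set $\chi(\nabla) := \det(T - \psi)$.

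\begin{prop}\label{factor}
\begin{enumerate}
\item If $\nabla$ has rank $r$, then $\chi(\nabla)$ belongs to $\mathbf A_r(X')$.
It is a product $\prod \chi_\theta^{m_\theta}$ over multiforms on $X'$, in which $p$ divides $m_\theta$ whenever $\theta$ is not split.
\item Conversely, any product of characteristic polynomials of split multiforms on $X'$ is equal to $\chi(\nabla)$ for some reflexive connection on $X$.
\end{enumerate}
\end{prop}

\textbf{Proof :}
The $p$-curvature makes $F_{X*}\mathcal E$ a Higgs sheaf on $X'$.
Its characteristic polynomial is $N_{K/K'}(\chi(\nabla)) = \chi(\nabla)^{p^d}$.
The generic fiber of $\mathcal E$ has a composition series whose quotients are simple modules over the algebras $D_\theta$, where $\theta$ runs through the eigenforms of $F_{X*}\mathcal E$.
Such a module has dimension $p^d\iota$ over the field $M$ of $\theta$, where $\iota$ is the index of $D_\theta$.
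It therefore contributes $\chi_\theta^{\iota}$ to $\chi(\nabla)$.
Since $\iota$ is a power of $p$, the first assertion follows from Theorem \ref{brauer}.

Conversely, if $\theta$ is split, $D_\theta$ has a module $N$ of dimension $p^d$ over $M$.
This is a $K$-vector space with a connection, and the same computation shows that its characteristic polynomial is $\chi_\theta$.
The algebra $F_{X*}\mathcal D_X \otimes_{S^\bullet\mathcal T_{X'}} \pi_*\mathcal O_Z$ is coherent on $X'$ and acts on $N$.
A basis of $N$ therefore generates a connection on $X$ with generic fiber $N$.
We take its bidual, and then direct sums.
$\Box$

\section{Lifting the Higgs field}\label{lift}

In this section, $R$ is a complete discrete valuation ring of characteristic zero with residue field $k$.
Its ramification is arbitrary.

\begin{lem}\label{closedlift}
If $\xi$ is a closed relative one-form on a smooth $R$-scheme, then its reduction is indefinitely closed on each component of the special fiber.
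\end{lem}

\textbf{Proof :}
We may check this in the completion $R[[x_1, \ldots, x_d]]$ at a closed point of the component.
Write
$$
\xi = \sum_{I, j} a_{I,j}\, x^I \frac{\mathrm dx_j}{x_j}.
$$
Being closed means that $I_i a_{I,j} = I_j a_{I,i}$ for all $I, i, j$.
Applying this to $p^nI$ and dividing by $p^n$, we get $I_i a_{p^nI,j} = I_j a_{p^nI,i}$.
The forms
$$
\xi_n := \sum_{I,j} \overline a_{p^nI,j}^{\,1/p^n}\, x^I \frac{\mathrm dx_j}{x_j}
$$
are therefore all closed.
Moreover, $\xi_0$ is the reduction of $\xi$ and $C\xi_n = \xi_{n+1}$.
$\Box$

\begin{thm}\label{positive}
Let $X$ be a variety over $k$ and $(\mathcal E, \vartheta)$ a Higgs bundle on $X'$.
Assume that it is the special fiber of a Higgs bundle on a smooth projective $R$-scheme $\mathfrak Y$.
Then there exists a reflexive connection $\nabla$ on $X$, of the same rank, with $\chi(\nabla) = \chi(\vartheta)$.
\end{thm}

\textbf{Proof :}
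The lifted Higgs field has eigenforms over the function field of $\mathfrak Y$.
Let $\pi : \mathfrak Z \to \mathfrak Y$ be the disjoint union of the normalizations of $\mathfrak Y$ in their fields, each repeated according to its length.
It is finite, and it carries a section $\theta$ of $\pi^*\Omega^1_{\mathfrak Y/R}$ such that the norm of $T - \theta$ is the characteristic polynomial of the lifted field.

We use the reduced fiber theorem (\cite{Ep}; \cite{St}, Tag 09IL): after replacing $R$ by a finite extension and normalizing $\mathfrak Z$ again, we may assume that $\mathfrak Z$ is smooth over $R$ at the generic points of its special fiber.
At the generic point of $X'$, the algebra $\pi_*\mathcal O_{\mathfrak Z}$ is then free, and its reduction is a product of fields $M_i$.
Thus $\theta$ induces multiforms $\theta_i$ on $X'$, and $\chi(\vartheta) = \prod \chi_{\theta_i}$.

On a resolution of the generic fiber of $\mathfrak Z$, the section $\theta$ defines a global one-form.
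It is closed, since we are on a smooth projective scheme in characteristic zero.
The relative form defined by $\theta$ on the smooth locus of $\mathfrak Z/R$ is therefore closed too.
By Lemma \ref{closedlift}, each $\theta_i$ is indefinitely closed.
We conclude with Propositions \ref{indef} and \ref{factor}.
$\Box$

On a surface, the connection that we obtain is locally free.

\section{Large $p$-curvature}\label{large}

A valuation on $\mathbb K$ will always be trivial on $k$ with residue field $k$; it may have any rank and it is written multiplicatively.
If $c \in \mathbb K \setminus k$, there is such a valuation with $|c| > 1$, by Chevalley's extension theorem applied to the map $k[1/c] \to k$ that kills $1/c$.

If $M$ is a function field over $k$, a valuation on $\mathbb K$ extends to the \emph{Gauss valuation} on the fraction field of $\mathbb K \otimes_k M$.
It is given by $|\sum c_i \otimes f_i| = \max |c_i|$ when the $f_i$ are linearly independent over $k$, and its residue field is $M$.

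\begin{lem}\label{leading}
Let $\mathbb M$ be a function field of dimension $d$ over $\mathbb K$.
Assume that it carries an extension of a valuation of $\mathbb K$ whose residue field $M$ is a function field of dimension $d$ over $k$.
Let $\xi = \sum g_j \,\mathrm du_j$ with $|g_j| \leq 1$ and $|u_j| \leq 1$.
If $c\xi$ is split for some $c \in \mathbb K$ with $|c| > 1$, then $\overline\xi := \sum \overline g_j \,\mathrm d\overline u_j \in \Omega^1_M$ is closed.
\end{lem}

\textbf{Proof :}
Lift a $p$-basis of $M$ to elements $x_1, \ldots, x_d$ of $\mathbb M$.
For multiindices $I$ with entries between $0$ and $p-1$, we have
$$
\Big|\sum f_I^p x^I\Big| = \max |f_I|^p ,
$$
as one sees by dividing by a largest $f_I^p$ and reducing.
The $x^I$ are therefore linearly independent over $\mathbb M^p$.
Since $[\mathbb M : \mathbb M^p] = p^d$, the $x_i$ form a $p$-basis.
The same formula shows that $|\partial_i f| \leq |f|$ and that $\partial_i$ commutes with reduction.

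Set $|\sum g_i \,\mathrm dx_i| := \max |g_i|$.
Then $|\xi| \leq 1$ and $\xi$ reduces to $\overline\xi$.
Moreover, formula (\ref{cartier}) gives $|C\eta|^p \leq |\eta|$ for any closed form $\eta$.

Now write $c\xi = \eta - C\eta$.
If we had $|\eta| > |c|$, we would get $|C\eta| < |\eta|$ and hence $|c\xi| = |\eta| > |c|$, which is impossible.
Thus $|\eta| \leq |c|$, and it follows that $|C\eta| < |c|$.
This means that $\overline\xi$ is the reduction of the closed form $\eta/c$.
$\Box$

As a first consequence, we obtain a converse to Proposition \ref{indef}.

\begin{prop}\label{criterion}
Let $\theta$ be a multiform on $X$ and $t \in \mathbb K \setminus k$.
Then $t\theta$ is split if and only if $\theta$ is indefinitely closed.
\end{prop}

\textbf{Proof :}
Assume that $t\theta^\flat$ is split.
Lemma \ref{leading}, applied to a Gauss valuation with $|t| > 1$, shows that $\theta^\flat$ is closed.
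But then
$$
t^{1/p}\,C\theta^\flat = t\theta^\flat - (1 - C)(t\theta^\flat)
$$
is split too, and we can repeat the argument with $C\theta^\flat$ and $t^{1/p}$.
The other implication is Proposition \ref{indef}.
$\Box$

We will need to let the field of the multiform move as well.

\begin{prop}\label{limit}
Let $\theta$ be a multiform of degree $n$ on $X_{\mathbb K}$ such that $\chi_\theta$ is not defined over $k$.
Then there exists a non zero multiform of degree at most $n$ on $X$.
If $\theta$ is split, it can be chosen closed.
\end{prop}

\textbf{Proof :}
Choose $k$-bases of the spaces $H^0(X, S^i\Omega^1_X)$.
Some coordinate of $\chi_\theta = T^n + \sum a_iT^{n-i}$ lies outside $k$, and we choose a valuation on $\mathbb K$ for which it is not integral.
Let $|a_i|$ be the largest value of a coordinate of $a_i$, and pick $c \in \mathbb K$ with
$$
|c| = \max_i |a_i|^{1/i} > 1.
$$
Then $\chi_{\theta/c}$ has integral coordinates, and its reduction $\overline\chi \in \mathbf A_n(X)$ is different from $T^n$.

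Extend the Gauss valuation of $\mathbb K(X)$ to an algebraic closure.
Write $\theta/c = \sum \alpha_j \,\mathrm du_j$, where $u_1, \ldots, u_d$ is a $p$-basis of $K$.
We have
$$
\chi_{\theta/c} = \prod_\sigma \Big(T - \sum_j \sigma(\alpha_j) \,\mathrm du_j\Big).
$$
Evaluating on $\partial/\partial u_j$ shows that $|\sigma(\alpha_j)| \leq 1$ for all $\sigma$ and $j$.
Since $\overline\chi \neq T^n$, equality holds for some $\sigma$ and some $j$.
We use this $\sigma$ to put a valuation on the field $\mathbb M$ of $\theta$.
Its residue field $M$ has degree at most $n$ over $K$, and
$$
\overline\theta := \sum \overline\alpha_j \,\mathrm du_j \in M \otimes_K \Omega^1_K
$$
is non zero.
If $\partial$ is a local vector field on $X$, then $\overline\theta(\partial)$ is a root of the monic polynomial obtained by evaluating $\overline\chi$ on $\partial$, and this polynomial has regular coefficients.
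Hence $\overline\theta$ is a multiform.
If $\theta$ is split, $\overline\theta$ is closed by Lemma \ref{leading}.
$\Box$

\begin{thm}\label{rigid}
Assume that $X$ carries no non zero multiform of degree at most $r/p$, and no non zero closed multiform of degree at most $r$.
Then $\chi(\nabla)$ is defined over $k$ for every connection $\nabla$ of rank $r$ on $X_{\mathbb K}$.
\end{thm}

\textbf{Proof :}
Otherwise, one of the factors $\chi_\theta$ of Proposition \ref{factor} is not defined over $k$.
Either $\theta$ is split and has degree at most $r$, or $p$ divides $m_\theta$ and $\theta$ has degree at most $r/p$.
In both cases, Proposition \ref{limit} applied to $X'$ contradicts the hypothesis.
$\Box$

\section{Multiforms on a Shimura surface}\label{shim}

We fix a real quadratic field $E$, a totally indefinite quaternion division algebra $B$ over $E$, a maximal order $\mathcal O_B$, and an element $\beta \in \mathcal O_B$ whose square is a totally negative element of $E$.
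The involution $b \mapsto \beta^{-1}\overline b\beta$ and the alternating form $\mathrm{Tr}_{E/\mathbf Q}\,\mathrm{trd}(\beta x\overline y)$ on $B$ define a PEL datum.
Let $N$ be a sufficiently high power of the product of $2$ and of the primes at which $E$ or $B$ ramifies or $\beta$ is not a unit.

We will call $p$ \emph{admissible} if it is inert in $E$ and does not divide $N$.
Half of the primes are admissible.
Conversely, any given odd prime is admissible for a suitable choice of $E$, $B$ and $\beta$, by weak approximation.

The associated moduli scheme of abelian fourfolds with principal level $N$ structure is smooth and projective of relative dimension two over $\mathbf Z[1/N]$ (\cite{Ko}, section 5; \cite{Lan}).
Over $\mathbf C$, or over $W := W(\overline{\mathbf F}_p)$ with $p \nmid N$, the order $\mathcal O_B$ becomes a product of two matrix algebras.
The first de Rham cohomology of the universal abelian scheme is therefore a sum $\mathcal H_1^{\oplus 2} \oplus \mathcal H_2^{\oplus 2}$, where $\mathcal H_i$ is a rank two bundle with connection.
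The polarization gives a horizontal trivialization of $\det \mathcal H_i$, and the Hodge filtration is given by a line bundle $\omega_i \subset \mathcal H_i$.
We will use the following standard facts.

\begin{itemize}
\item[(S1)] The Kodaira-Spencer maps $e \otimes e \mapsto e \wedge \nabla e$ give an isomorphism
$$
L_1 \oplus L_2 \simeq \Omega^1, \qquad L_i := \omega_i^{\otimes 2}.
$$
The canonical bundle $L_1 \otimes L_2$ is the determinant of the Hodge bundle, and it is ample (\cite{Lan}, Proposition 2.3.5.2 and Theorem 7.2.4.1).

\item[(S2)] Modulo an admissible prime, and for $\{i, j\} = \{1, 2\}$, Frobenius and Verschiebung give an exact sequence of connections
$$
0 \to F^*\omega_j^{-1} \to \mathcal H_i \xrightarrow{V} F^*\omega_j \to 0,
$$
with the canonical connection at both ends.
This is the conjugate filtration; the indices are exchanged because $p$ is inert.

\item[(S3)] The map $F^*\omega_j \to F^*\omega_j^{-1} \otimes F^*\Omega^1$ induced by the $p$-curvature of $\mathcal H_i$ is, up to sign, the Frobenius pull-back of the Kodaira-Spencer map of $\mathcal H_j$ (\cite{Ka}, Theorem 3.2).
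\end{itemize}

These facts remain true on any finite \'etale cover.
Let $S_0$ be the neutral component of the complex fiber; it is a quotient of the product $\mathfrak H^2$ of two upper half planes.

\begin{lem}\label{weightone}
There is a connected \'etale cover $S \to S_0$ of degree at most two such that $H^0(S, \omega_1 \otimes \omega_2) \neq 0$.
\end{lem}

\textbf{Proof :}
Choose a self-dual lattice in $B$ which agrees with $\mathcal O_B$ away from $N$.
It gives a period map from $\mathfrak H^2$ to the Siegel space of genus four.
Since $N$ is a high enough power, the fundamental group of $S_0$ acts through the principal congruence subgroup of level $8$.
The theta constants with half integral characteristics have no common zero, and their squares are modular forms of weight one for this subgroup (\cite{Ig}).
One of them therefore gives a non zero section of $(\omega_1 \otimes \omega_2)^{\otimes 2}$ on $S_0$ which is locally a square.
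Write its divisor as $2D$.
The line bundle $\mathcal O(-D) \otimes \omega_1 \otimes \omega_2$ has a trivial square, and we take for $S$ the \'etale cover that trivializes it.
$\Box$

The surface $S$ is defined over a number field and does not depend on $p$.
From now on, $p$ is admissible and $k = \overline{\mathbf F}_p$, and we embed $W$ into $\mathbf C$.
Since $p$ is odd, the specialization theorem for fundamental groups shows that $S \to S_0$ extends to a finite \'etale cover of the smooth projective model of $S_0$ over $W$.
\emph{We let $X$ be the special fiber of this cover.}
It is a surface that lifts to $W$.
By semicontinuity, there exists a non zero section
$$
f \in H^0(X, \omega_1 \otimes \omega_2).
$$

The restriction of $V : \mathcal H_i \to F^*\omega_j$ to $\omega_i$ is a \emph{partial Hasse invariant}
$$
h_j \in H^0(X, \omega_j^{\otimes p} \otimes \omega_i^{-1}),
$$
and we denote its zero scheme by $\Gamma_j$.
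The next lemma is well known (\cite{GO}, \cite{TX}), but the proof is short.

\begin{lem}\label{hasse}
For $\{i, j\} = \{1, 2\}$, the scheme $\Gamma_j$ is a smooth divisor whose conormal bundle is the restriction of $L_i \subset \Omega^1_X$, and $\omega_i \simeq \omega_j^{\otimes -p}$ on $\Gamma_j$.
Moreover, $\omega_1 \cdot \omega_1 = \omega_2 \cdot \omega_2 = 0$ and $\mu := \omega_1 \cdot \omega_2 > 0$.
\end{lem}

\textbf{Proof :}
Complete a local generator $e$ of $\omega_i$ to a basis $e, e'$ of $\mathcal H_i$.
Then $\nabla e = e \otimes \lambda + e' \otimes \kappa$, where $\kappa$ generates $L_i$.
In a horizontal trivialization of $F^*\omega_j$, we have $h_j = V(e)$ and
$$
\mathrm dh_j = h_j\lambda + V(e')\kappa .
$$
Since $V$ is surjective, $V(e')$ is invertible wherever $h_j$ vanishes.
This proves the first assertion.
On $\Gamma_j$, we have $\omega_i = \ker V = F^*\omega_j^{-1}$.

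Finally, computing $c_2(\mathcal H_i)$ with its two filtrations gives $\omega_i \cdot \omega_i = p^2\, \omega_j \cdot \omega_j$.
This holds in both orders, so that both numbers vanish, and then $8\mu = K_X \cdot K_X > 0$.
$\Box$

\begin{lem}\label{mult}
Let $n \geq 1$ and let $s$ be a non zero section of $L_j^{\otimes n}$.
Then $s$ vanishes on every component of $\Gamma_j$, and there is a component along which its multiplicity is at most $\frac{2pn}{p^2-1}$.
\end{lem}

\textbf{Proof :}
We may assume that $j = 1$.
On $\Gamma_1$, the ample class $K_X = 2\omega_1 + 2\omega_2$ is equal to $2(1-p)\omega_1$.
Thus $\omega_1$ has negative degree on each component, and the first assertion follows.

The class $P := \omega_1 + p\,\omega_2$ has degree zero on each component of $\Gamma_2$, and
$$
(p+1)P = (p-1)\Gamma_2 + pK_X .
$$
It is therefore nef.
We have $P \cdot L_1 = 2p\mu$ and $P \cdot \Gamma_1 = (p^2-1)\mu$; in particular, $\Gamma_1$ is not empty.
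If $m$ is the least multiplicity of $s$ along a component of $\Gamma_1$, the divisor $\mathrm{div}(s) - m\Gamma_1$ is effective.
Intersecting it with $P$ gives $2pn \geq m(p^2-1)$.
$\Box$

\begin{prop}\label{bounds}
A non zero multiform on $X$ has degree at least $\frac{p+1}2$.
If it is closed, it has degree at least $\frac{p^2-1}2$.
\end{prop}

\textbf{Proof :}
Let $\theta$ be a non zero multiform of degree $n$ with field $M$.
Write $\theta = \theta_1 + \theta_2$, where $\theta_j$ is a section of $\pi^*L_j$; we may assume that $\theta_1 \neq 0$.
The norm of $\theta_1$ is a non zero section of $L_1^{\otimes n}$.
By Lemma \ref{mult}, there is a component $\Gamma$ of $\Gamma_1$ along which its multiplicity $m$ satisfies
$$
1 \leq m \leq \frac{2pn}{p^2-1}.
$$
Hence $n > \frac{p-1}2$, which is the first assertion.

We assume now that $n < \frac{p^2-1}2$ and we show that $\theta$ is not closed.
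Let $w$ run through the normalized additive valuations of $M$ above $\Gamma$, with ramification indices $e_w$ and residue degrees $f_w$.
Then $n = \sum e_wf_w$ and $m = \sum f_w\, w(\theta_1)$.
We may therefore choose $w$ in such a way that $a := w(\theta_1)$ and $e := e_w$ satisfy
$$
\frac ae \leq \frac{2p}{p^2-1}.
$$
All the coefficients of $\chi_{\theta_1}$ other than the leading one are sections of positive powers of $L_1$.
They vanish on $\Gamma$, and consequently $a \geq 1$.
Since $p \geq 3$ and $ef_w \leq n$, we also have
$$
a < e \quad \mathrm{and} \quad af_w < p .
$$
In particular, $a$ is prime to $p$ and the residue field of $w$ is separable over $k(\Gamma)$.

Let $x$ be a local equation for $\Gamma$ and $y$ a local function that restricts to a separating variable on $\Gamma$.
If $A$ is the valuation ring of $w$ and $\varpi$ a uniformizer, then $\Omega^1_A$ is free on $\mathrm d\varpi$ and $\mathrm dy$.
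Moreover, $\mathrm dx \in \varpi^{e-1}\Omega^1_A$.
By Lemma \ref{hasse}, $L_2$ has a local generator which is congruent to $\mathrm dx$ modulo $x$.
It follows that the coefficient of $\mathrm dy$ in a generator of $L_1$ is a unit.
Since $a < e = w(x)$, we obtain
$$
\theta = g\,\mathrm dy + g'\,\mathrm dx \quad \mathrm{with} \quad w(g) = a \quad \mathrm{and} \quad w(g') \geq 0 .
$$
We now express $\mathrm d\theta^\flat = \mathrm dg \wedge \mathrm dy + \mathrm dg' \wedge \mathrm dx$ in the basis $\mathrm d\varpi \wedge \mathrm dy$.
The first term has valuation exactly $a - 1$, because $a$ is prime to $p$.
The second one has valuation at least $e - 1 > a - 1$.
Hence $\mathrm d\theta^\flat \neq 0$.
$\Box$

Both bounds are attained.
For the first one, it is sufficient to extract a root of
$$
h_1f \in H^0\big(X, L_1^{\otimes (p+1)/2}\big).
$$
For the second one, we use the Igusa cover.

\begin{prop}\label{igusa}
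Let $n = \frac{p^2-1}2$ and $s := h_1^ph_2 \in H^0(X, L_1^{\otimes n})$.
Then $T^n - s$ is the characteristic polynomial of an indefinitely closed multiform.
\end{prop}

\textbf{Proof :}
By Lemma \ref{hasse}, $\Gamma_1$ and $\Gamma_2$ have no common component, so that $T^n - s$ is an Eisenstein polynomial along $\Gamma_2$.
A root is therefore a multiform of degree $n$, and we may study it over any finite separable extension.

Choose a generator $e_1$ of $\omega_1$ with $e_1^{\otimes (p^2-1)} = s$, and set $e_2 := e_1^{\otimes p}/h_1$.
Then $V(e_i) = F^*e_j$ for $\{i, j\} = \{1, 2\}$.
Let $\theta_i := e_i \wedge \nabla e_i$; our root is $\theta_1$.

Let $u_i \in \mathcal H_i$ be the image of $F^*e_j^{-1}$, which is a horizontal generator of $\ker V$.
The sequence (S2) gives a global trivialization of $\det \mathcal H_i$, and $X$ is projective, so that $c_i := e_i \wedge u_i$ is a non zero constant.
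Since $V(e_i)$ is horizontal, we have
$$
\nabla e_i = u_i \otimes c_i^{-1}\theta_i .
$$
Integrability gives $\mathrm d\theta_i = 0$.
If $\partial$ is one of the derivations dual to a $p$-basis, formula (\ref{cartier}) gives
$$
\nabla_\partial^p\, e_i = -\big(C(c_i^{-1}\theta_i)(\partial)\big)^p\, u_i .
$$
According to (S3), this is also $\pm\,\theta_j(\partial)^p u_i$.
Thus $C\theta_i$ is a constant multiple of $\theta_j$, and both forms are indefinitely closed.
$\Box$

\section{Higgs bundles and connections}\label{higgs}

We can now compare the two sides.

\begin{thm}\label{main}
Let $X$ be the reduction of the surface $S$ at an admissible prime $p$, and let $r \geq 1$.
\begin{enumerate}
\item If $r < \frac{p+1}2$, the Cartier transform is an equivalence between all vector bundles of rank $r$ with integrable connection on $X$ and all Higgs bundles of rank $r$ on $X'$.
\item If $r \geq \frac{p+1}2$, there is a family of stable Higgs bundles of rank $r$ on $X'$, with trivial determinant and $c_2 = 0$, which is parametrized by $\mathbf A^1$ and maps onto a line of the Hitchin base.
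\item If $r < \frac{p^2-1}2$, the characteristic polynomial of every connection of rank $r$ on $X_{\mathbb K}$ is defined over $\overline{\mathbf F}_p$.
\item If $r \geq \frac{p^2-1}2$, the previous assertion is false for every $\mathbb K \neq \overline{\mathbf F}_p$.
\end{enumerate}
\end{thm}

\textbf{Proof :}
If $r < \frac{p+1}2$, Propositions \ref{factor} and \ref{bounds} show that every Higgs field and every $p$-curvature in rank $r$ is nilpotent.
Its order of nilpotence is at most $r < p$.
Since $X'$ lifts modulo $p^2$, the first assertion follows from \cite{OV}, Theorem 2.8.

For the second one, we may work on $X$.
Let $n = \frac{p+1}2$ and $s = h_1f$, and set
$$
\mathcal E := \mathcal E_0 \oplus \cdots \oplus \mathcal E_{r-1}, \qquad \mathcal E_i := \omega_1^{\otimes (r-1-2i)} .
$$
The determinant of $\mathcal E$ is trivial, and $c_2(\mathcal E) = 0$ because $\omega_1 \cdot \omega_1 = 0$.
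For a scalar $t$, define $\vartheta_t : \mathcal E \to \mathcal E \otimes L_1$ as the sum of the identity maps $\mathcal E_i \to \mathcal E_{i+1} \otimes L_1$ and of
$$
ts : \mathcal E_{n-1} \to \mathcal E_0 \otimes L_1 .
$$
This is a Higgs field, since it takes its values in a line subbundle of $\Omega^1_X$, and
$$
\chi(\vartheta_t) = T^{r-n}(T^n - ts).
$$
Let $\mathcal G \subset \mathcal E$ be an invariant subsheaf of rank $\rho$ with $0 < \rho < r$.
We filter it by its intersections with the $\mathcal E_0 \oplus \cdots \oplus \mathcal E_i$.
For $i < r-1$, the Higgs field embeds $\mathrm{gr}_i\,\mathcal G$ into $\mathrm{gr}_{i+1}\mathcal G \otimes L_1$.
The non zero graded pieces are therefore the last $\rho$ ones, and
$$
c_1(\mathcal G) \cdot K_X \leq -\rho(r - \rho)\, \omega_1 \cdot K_X < 0 .
$$
Thus $(\mathcal E, \vartheta_t)$ is slope stable with respect to $K_X$.

If $r < \frac{p^2-1}2$, then $r/p < \frac{p+1}2$.
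The third assertion is therefore a consequence of Theorem \ref{rigid} and Proposition \ref{bounds}.

Finally, let $n$ and $s$ be as in Proposition \ref{igusa} and let $c \in \mathbb K$.
By Propositions \ref{indef} and \ref{factor}, the polynomial $T^{r-n}(T^n - c^ns)$ comes from a connection as soon as $r \geq n$.
It is not defined over $\overline{\mathbf F}_p$ when $c$ is transcendental.
$\Box$

Let $\mathcal M_{\mathrm{Hod}} \to \mathbf A^1$ be the moduli scheme of Gieseker semistable integrable $\lambda$-connections on $X$ that have the same Hilbert polynomial as $\mathcal O_X^{\oplus r}$ with respect to $K_X$.
Denote by $\mathcal M_{\mathrm{dR}}$ and $\mathcal M_{\mathrm{Dol}}$ its fibers at $\lambda = 1$ and $\lambda = 0$.
Langer proves in \cite{La21} that this scheme is quasi-projective, and that the characteristic polynomial of the $p$-curvature defines a \emph{proper} morphism
$$
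\mathcal M_{\mathrm{Hod}} \to \mathbf A_r(X') \times \mathbf A^1 .
$$

\begin{cor}\label{moduli}
Assume that $\frac{p+1}2 \leq r < \frac{p^2-1}2$.
Then $\mathcal M_{\mathrm{dR}}$ is projective and has finite image in the Hitchin base, whereas $\mathcal M_{\mathrm{Dol}}$ is not proper.
Moreover, $\mathcal M_{\mathrm{Hod}}$ has an irreducible component contained in the fiber $\lambda = 0$.
\end{cor}

\textbf{Proof :}
We apply the third part of Theorem \ref{main} to a geometric generic point of each irreducible component of $\mathcal M_{\mathrm{dR}}$.
The Hitchin map is therefore constant on each component.
Since it is proper, $\mathcal M_{\mathrm{dR}}$ is projective.
By the second part, the Hitchin map of $\mathcal M_{\mathrm{Dol}}$ has infinite image in an affine space, so that $\mathcal M_{\mathrm{Dol}}$ is not proper.

Replacing $\nabla$ by $\lambda\nabla$ multiplies the $p$-curvature by $\lambda^p$.
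The part of $\mathcal M_{\mathrm{Hod}}$ where $\lambda \neq 0$ thus maps into finitely many curves $\lambda \mapsto ((\lambda^{pi}a_i)_i, \lambda)$, and these curves meet $\lambda = 0$ only at the origin.
But the $p$-curvature of a Higgs field $\vartheta$ is $\partial \mapsto \vartheta(\partial)^p$, which is not nilpotent for $\vartheta = \vartheta_t$ with $t \neq 0$.
These points are therefore not in the closure of the part where $\lambda \neq 0$.
$\Box$

In particular, the two moduli spaces are not twisted forms of one another over the Hitchin base, since they do not have the same image.
The last assertion should be compared with Simpson's theorem that $\mathcal M_{\mathrm{Hod}}$ is flat over $\mathbf A^1$ in characteristic zero (\cite{Si97}).

For example, when $p = 3$, the corollary applies in rank two, to the Higgs bundles
$$
\mathcal E = \omega_1 \oplus \omega_1^{-1}, \qquad \vartheta_t = \left[\begin{array}{cc} 0 & t\,h_1f \\ 1 & 0 \end{array}\right].
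$$
For any admissible $p$, the polynomial $T^{(p+1)/2} - t\,h_1f$ is irreducible when $t \neq 0$, by Proposition \ref{bounds}.
If $t$ is transcendental, the Azumaya algebra does not split on this spectral variety, even at the generic point.
Yet the surface lifts to $W$, and the degree of the spectral variety is less than $p$.

\textbf{Warning}: The connections in the last part of Theorem \ref{main}, and in Theorem \ref{positive}, are not claimed to have vanishing Chern classes.

\section{Informal complements}\label{comp}

\subsection{Higher level}

Let $X^{(m)}$ be the $m$-th Frobenius twist of $X$.
By Berthelot's Frobenius descent (\cite{Be}), pull-back is an equivalence between $\mathcal D^{(0)}_{X^{(m)}}$-modules and $\mathcal D^{(m)}_X$-modules.
It preserves the rank and turns the $p$-curvature into the $p^m$-curvature (\cite{GLQ}, section 6.6).
Since $X^{(m)}$ is isomorphic to $X$ as a scheme, Theorems \ref{positive} and \ref{main} hold at every level $m$, with the same bounds, for Higgs bundles on $X^{(m+1)}$.
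Raising the level does not enlarge the range of the correspondence.

\subsection{Smooth spectral varieties}

Assume in Theorem \ref{positive} that $\chi(\vartheta)$ is irreducible, and let $Z$ be the reduced support of $(\mathcal E, \vartheta)$ in the cotangent bundle of $X'$.
The proof then shows that the eigenform of $\vartheta$ is itself split.
The Brauer group of a regular integral scheme embeds into that of its function field, so that $F_{X*}\mathcal D_X$ splits on the smooth locus of $Z$.
When $Z$ is smooth, we obtain an equivalence between the Higgs modules and the $\mathcal D_X$-modules that are scheme theoretically supported on $Z$, with no restriction on $p$.

\subsection{What remains open}

Our counterexample does not cover $p = 2$, and we do not claim that its spectral varieties are smooth, as they are required to be in Petrov's question.
We also do not know whether $\frac{p+1}2$ is the first rank at which the correspondence can fail on a liftable variety.
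In view of Proposition \ref{criterion}, the question to decide is the following: on a variety that lifts modulo $p^2$, is every multiform of degree less than $p/2$ indefinitely closed?
Proposition \ref{bounds} shows that no larger bound is possible.

\end{document}
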